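\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Sharp bounds on consecutive odd and even cycles in graphs of given order and large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
\small\noindent{\bf Abstract:}
Lin, Wang and Zhou proved that a $2$-connected non-bipartite graph with minimum degree at least $d$ has $\lfloor d/2\rfloor$ cycles with consecutive odd lengths. For all sufficiently large $d$, we determine the best possible bound for every order $n$. It is $\min\{d-1,\lfloor (n-1)/2\rfloor\}$, so the earlier bound essentially doubles once $n\ge 2d$. We also obtain the sharp bounds for consecutive even lengths and, in $3$-connected graphs, for consecutive lengths. This proves a conjecture of Faudree, Gould, Jacobson and Magnant and a conjecture of Verstra\"ete for all large values of their parameters.
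\end{minipage}
\end{center}

\section{Introduction}

A recurring question about cycles is how long a progression of cycle lengths a degree condition can force; see the survey~\cite{V16}. Liu and Ma~\cite{LM} showed that a graph with minimum degree at least $d$ has $\lfloor (d-1)/2\rfloor$ cycles with consecutive even lengths, and as many with consecutive odd lengths if it is $2$-connected and non-bipartite. Confirming a conjecture of theirs, Lin, Wang and Zhou~\cite{LWZ} raised the second bound to $\lfloor d/2\rfloor$.

The graph $K_{d+1}$ shows that these bounds are tight. However, by Dirac's theorem a $2$-connected graph with minimum degree $d$ and at least $2d$ vertices has a cycle of length at least $2d$, which leaves room for about twice as many lengths. The following conjecture asks for this many, without requiring them to be consecutive. Its authors proved it for $d=3$.

\begin{conjecture}[Faudree, Gould, Jacobson and Magnant~\cite{FGJM}]\label{conj:F}
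A $2$-connected graph with minimum degree $d\ge 3$ and at least $2d$ vertices has $d-1$ different even cycle lengths. If it is non-bipartite, then it also has $d-1$ different odd cycle lengths.
\end{conjecture}

Our main result proves this for large $d$, with consecutive lengths, and covers all smaller orders as well.

\begin{theorem}\label{thm:main}
There is a constant $d_0$ such that the following holds for all $d\ge d_0$. Let $G$ be a $2$-connected graph with $n$ vertices and minimum degree at least $d$, and let $m=\min\{n,2d\}$. Then $G$ contains $\lfloor m/2\rfloor-1$ cycles with consecutive even lengths. If $G$ is non-bipartite, then it also contains $\lceil m/2\rceil-1$ cycles with consecutive odd lengths.
\end{theorem}

Both bounds are attained for every $n>d$. Take $K_n$ if $n\le 2d$, and otherwise the join of $K_d$ with an independent set of size $n-d$. The cycle lengths of these graphs are exactly $3,\dots,m$.

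We next consider cycles of consecutive lengths, for which $3$-connectivity is needed~\cite{BV}. Gao, Huo, Liu and Ma~\cite{GHLM} found $d-1$ such cycles in every $3$-connected non-bipartite graph with minimum degree at least $d$. Except for $K_{d+1}$, this was improved to $d$ in~\cite{LWZ} for $d\ge6$, and by Li and Zhan~\cite{LZ} for $d\in\{4,5\}$. Related improvements by one, for progressions with difference one or two and for lengths modulo $d$, appear in~\cite{BGLP,LMZ}. The examples above show that the next theorem is sharp for every $n$.

\begin{theorem}\label{thm:cons}
For $d\ge d_0$, every $3$-connected non-bipartite graph with $n$ vertices and minimum degree at least $d$ contains $\min\{n,2d\}-2$ cycles of consecutive lengths.
\end{theorem}

Theorem~\ref{thm:main} also settles a conjecture of Verstra\"ete~\cite{V16} for large $k$. The conjecture was known for $k\le2$~\cite{GLMX} and for $n\le 4k+1$~\cite{Lin}.

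\begin{corollary}\label{cor:V}
Let $k\ge d_0$. If a graph $G$ with $n\ge2$ vertices has no $k$ cycles with consecutive even lengths, then $e(G)\le(2k+1)(n-1)/2$, with equality only if every block of $G$ is $K_{2k+1}$.
\end{corollary}

\begin{proof}
We use induction on $n$. The statement is clear for $n\le 2k+1$, so let $n\ge 2k+2$. If $G$ is not $2$-connected, apply induction to two smaller graphs that share at most one vertex and have union $G$. Otherwise Theorem~\ref{thm:main}, with $d=k+1$, shows that some vertex has degree at most $k$. Deleting it gives $e(G)\le k+(2k+1)(n-2)/2<(2k+1)(n-1)/2$.
\end{proof}

We reduce Theorems~\ref{thm:main} and~\ref{thm:cons} to the following two statements, in which $d$ is sufficiently large.

\begin{theorem}\label{thm:3}
Every $3$-connected non-bipartite graph with minimum degree at least $d$ and more than $2.4d$ vertices contains $2d-2$ cycles of consecutive lengths.
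\end{theorem}

\begin{theorem}\label{thm:2}
Let $G$ be a $2$-connected non-bipartite graph with minimum degree at least $d$ and more than $2.4d$ vertices. If $G$ is not $3$-connected, then it contains $d-1$ cycles with consecutive odd lengths and $d-1$ cycles with consecutive even lengths.
\end{theorem}

The remaining cases follow from known results quoted in Section~\ref{sec:pre}. If $G$ is bipartite, then $m=2d$ and Theorem~\ref{thm:COY} gives $d-1$ consecutive even lengths. If $G$ is non-bipartite and $n\le2.4d$, then Lemma~\ref{lem:known}(a)--(c) gives cycles of all lengths $3,\dots,m$.

Section~\ref{sec:pre} fixes notation and lists the results we quote. Section~\ref{sec:tools} finds subgraphs with many path lengths and places several of them on one cycle. Theorems~\ref{thm:3} and~\ref{thm:2} are proved in Sections~\ref{sec:3} and~\ref{sec:2}.

\section{Notation and preliminaries}\label{sec:pre}

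Graphs are finite and simple, and undefined terms are as in~\cite{Di}. We write $|G|$ for the order of $G$ and $N_G(A)$ for the set of vertices outside $A$ with a neighbor in $A$. The set of lengths of $x$--$y$ paths in $G$ is $L_G(x,y)$.

A \emph{progression} is a finite arithmetic progression of integers with difference one or two. Its \emph{width} is its largest term minus its smallest term. An \emph{interval} is a progression with difference one and at least two terms. We constantly use the following fact: a sum of progressions is a progression, the widths add, and the sum is an interval if one of the summands is.

\begin{theorem}[Gao, Huo, Liu and Ma~\cite{GHLM}]\label{thm:GHLM}
Let $r\ge1$ and suppose that $G+xy$ is $2$-connected. If all vertices other than $x,y$ have degree at least $r+1$, then $L_{G-xy}(x,y)$ contains a progression with $r$ terms.
\end{theorem}

\begin{theorem}[Chiba, Ota and Yamashita~\cite{COY}]\label{thm:COY}
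Let $r\ge2$ and $|G|\ge3$. If at most two vertices of $G$ have degree less than $r+1$, then the cycle lengths of $G$ contain a progression with $r$ terms.
\end{theorem}

\begin{lemma}\label{lem:known}
Let $G$ be a graph with $n$ vertices and minimum degree $\delta$.
\begin{enumerate}[\rm(a)]
\item {\rm\cite{Dirac}} If $G$ is $2$-connected, it has a cycle of length at least $\min\{n,2\delta\}$. If $G$ is connected, it has a path of length $\min\{n-1,2\delta\}$.
\item {\rm\cite{AES}} If $G$ is triangle-free and $\delta>2n/5$, then $G$ is bipartite.
\item {\rm\cite{BFG}} If $G$ is non-bipartite and $\delta\ge(n+2)/3$, then $G$ has cycles of all lengths between its girth and its circumference.
\item {\rm\cite{Wi}} If $\delta\ge n/2+1$, then any two vertices are joined by paths of all lengths $2,\dots,n-1$.
\item {\rm\cite{Ma}} If $G$ has average degree at least $4r$, where $r\in\mathbb N$, then it has an $r$-connected subgraph.
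\item {\rm\cite{EG}} If no path of $G$ has more than $r$ vertices, then $G$ has average degree less than $r$.
\item {\rm\cite{Lo}} If $G$ is $3$-connected, then any three independent edges lie on a common cycle unless their deletion disconnects $G$.
\item {\rm\cite{BS,V00}} Let $G$ be a cycle with one chord, and let $(A,B)$ be a partition of $V(G)$ into non-empty sets that is not a bipartition of $G$. Then for each $1\le \ell<n$, some path of length $\ell$ has one end in $A$ and the other in $B$.
\item {\rm\cite{Po}} Let $S$ be the set of last vertices of the paths obtained from a longest path of $G$ by repeated rotations fixing the first vertex. Then $|S\cup N_G(S)|\le3|S|$.
\end{enumerate}
\end{lemma}

Here a \emph{rotation} replaces $v_0\dots v_\ell$ by $v_0\dots v_iv_\ell v_{\ell-1}\dots v_{i+1}$, where $v_iv_\ell$ is an edge. We also use the augmenting form of Menger's theorem~\cite[Section 3.3]{Di}: if there are two disjoint $A$--$B$ paths and some $A$--$B$ path ends in $u$, then there are two disjoint $A$--$B$ paths one of which ends in $u$. A cycle $C$ of $G$ is \emph{non-separating} if $G-V(C)$ is connected.

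\begin{lemma}[Bondy and Vince~\cite{BV}]\label{lem:BV}
Every $3$-connected non-bipartite graph has a non-separating induced odd cycle.
\end{lemma}

From now on $d$ is sufficiently large, and
\[
\gamma=10^{-4},\qquad \eps=10^{-10},\qquad \eta=\eps/400,\qquad \beta=\eta^3/1000,\qquad h=\lceil\log d\rceil .
\]
All implicit constants are absolute, and every term written as $o(d)$ is in fact $O(d/h)$.

\section{Subgraphs with many path lengths}\label{sec:tools}

A \emph{spot} is a $\beta d$-connected graph with at most $d/\beta$ vertices. It is \emph{odd} if it contains $h+3$ disjoint triangles. A spot $B$ has \emph{capacity} $c$ if the following holds: for all distinct $a,b\in V(B)$ and every set $W\subseteq V(B)\setminus\{a,b\}$ with $|W|\le h$, the set $L_{B-W}(a,b)$ contains a progression of width at least $c$, which is an interval if $B$ is odd.

By Menger's theorem, two vertices of a spot are joined by at least $\beta d$ internally disjoint paths. At most half of them have more than $2/\beta^2$ inner vertices. So $\Omega(d)$ of them have length at least $2$ and at most a constant; we call such paths \emph{short}.

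The first lemma shortens a long path step by step, an idea used for dense graphs by Gould, Haxell and Scott~\cite{GHS}.

\begin{lemma}\label{lem:res}
Every spot $B$ has a set $R$ of $o(d)$ vertices with the following property. If $B-R$ contains at most $h$ disjoint paths with $p$ vertices in total, then $B$ has capacity $p-o(d)$.
\end{lemma}

\begin{proof}
Let $s=\lceil2/\beta^2\rceil$. By inclusion--exclusion, among any $s$ vertices of $B$ some two have at least $d/(\beta s^2)$ common neighbors. Form disjoint sets $R_1,R_2$ by placing each vertex independently in each of them with probability $1/h$. By Chernoff's inequality, there is an outcome in which
\begin{itemize}
\item $|R_1\cup R_2|=O(d/h)$;
\item for $i=1,2$, any two vertices of $B$ are joined by at least $d^{2/3}$ internally disjoint short paths with interior in $R_i$;
\item among any $s$ vertices, some two have at least $d^{2/3}$ common neighbors in $R_1$.
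\end{itemize}
Let $R$ consist of $R_1\cup R_2$ and, if $B$ is odd, the vertices of $h+3$ disjoint triangles.

Let $a,b,W$ be given. If $B$ is odd, let $xyz$ be one of these triangles that avoids $W\cup\{a,b\}$. Otherwise let $x=y=z$ be a vertex of $R_2\setminus(W\cup\{a,b\})$. Put $W'=W\cup\{a,b,x,y,z\}$. Deleting $W'$ from the given paths leaves at most $2h+2$ paths. Join them through $R_1\setminus W'$ into an $a$--$x$ path $P$ of length at least $p-h-2$.

Let $g=\lceil\sqrt d\,\rceil$. While $P$ has length at least $2sg$, consider its vertices in positions $0,2g,\dots,2(s-1)g$. Two of them have a common neighbor in $R_1\setminus W'$ that has not been used before. Replace the subpath between them by the path through this neighbor. The length drops by an even number between $2g-2$ and $2sg$. So there are only $O(\sqrt d)$ steps, and an unused neighbor is always available. We obtain $a$--$x$ paths whose lengths have the same parity and descend from at least $p-h-2$ to less than $2sg$, in steps of at most $2sg$.

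The graph $B[(R_2\setminus W')\cup\{y,b\}]$ is $2$-connected and has minimum degree at least $d^{2/3}-O(h)$. By Theorem~\ref{thm:GHLM}, the lengths of its $y$--$b$ paths contain a progression with difference two and width at least $2sg$, which fills the gaps above. Concatenation gives a progression of width $p-o(d)$. If $B$ is odd, we pass from $x$ to $y$ either directly or through $z$, and obtain an interval.
\end{proof}

Call a graph $H$ \emph{rich} if it is $2$-connected and $L_H(x,y)$ contains a progression of width at least $3d$ for all distinct $x,y\in V(H)$. By Menger's theorem, a $2$-connected graph with a rich subgraph is itself rich. The next proof adapts the breadth-first search argument of Verstra\"ete~\cite{V00} and Sudakov and Verstra\"ete~\cite{SV} to paths with prescribed ends.

\begin{lemma}\label{lem:sparse}
Let $\alpha\ge\eta$ be a constant. A graph with average degree at least $400\alpha d$ contains either a rich subgraph or an $\alpha d$-connected subgraph with at most $4d$ vertices. The latter is a spot of capacity $\alpha d-o(d)$.
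\end{lemma}

\begin{proof}
The last assertion follows from Lemma~\ref{lem:res}, since $B-R$ has minimum degree at least $\alpha d-o(d)$ for such a spot $B$. Suppose that there is no such subgraph. By Lemma~\ref{lem:known}(e), applied to a bipartite subgraph with at least half of the edges, there is a $2$-connected bipartite subgraph $H$ with $\delta(H)\ge49\alpha d$. We show that $H$ is rich.

Fix distinct $x,y\in V(H)$, and take a breadth-first search tree rooted at $x$, with layers $V_0,V_1,\dots$. For some $i$, the graph $H[V_i\cup V_{i+1}]$ has a subgraph $H'$ with $\delta(H')\ge 49\alpha d/4$. Let $S$ be given by Lemma~\ref{lem:known}(i) for $H'$, and put $S'=S\cup N_{H'}(S)$. Then $H'[S']$ has average degree at least $49\alpha d/12$. So $|S'|>4d$, by Lemma~\ref{lem:known}(e) and our assumption.

Among the rotated paths, choose one whose last vertex has a neighbor in the earliest possible position. No rotation changes the path up to that position. Hence the edge to this neighbor closes a cycle that contains $S'$. This cycle has a chord at the last vertex of the path. Let $\Theta$ be the cycle together with such a chord; then $|\Theta|>4d$.

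Let $T$ be the minimal subtree of the search tree that contains $V(\Theta)\cap V_i$, and let $u$ be its root. The leaves of $T$ are the vertices of $V(\Theta)\cap V_i$, they all have the same depth, and $u$ has at least two children. The tree path from $x$ to $u$ meets $T\cup\Theta$ only in $u$. So there are two disjoint paths from $\{x,y\}$ to $T\cup\Theta$, ending in $u$ and in some $q\ne u$. It suffices to find a progression of width $3d$ in $L_{T\cup\Theta}(q,u)$.

If $q\in V(\Theta)$, walk from $q$ along the cycle to any leaf of $T$, and then climb to $u$. Otherwise let $A$ be the set of leaves below $q$, which is a proper non-empty subset of $V(\Theta)\cap V_i$. By Lemma~\ref{lem:known}(h), for each positive even $\ell<|\Theta|$ there is a path of length $\ell$ in $\Theta$ from $A$ to a leaf outside $A$. Extend it in $T$ to $q$ and to $u$. The two extensions are disjoint, and their lengths do not depend on $\ell$. In both cases we get a progression of width at least $|\Theta|-4$.
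\end{proof}

Put $m_0=\lceil(1-\gamma)d\rceil$. A \emph{core} is a bipartite graph with two classes of size $m_0$ in which each vertex is non-adjacent to at most $\gamma d$ vertices of the other class.

\begin{lemma}\label{lem:core}
Let $K$ be a core, let $|W|\le d/10$, and let $a,b$ be vertices of $K-W$. If the complete bipartite graph on the classes of $K-W$ has an $a$--$b$ path of length $\ell\ge2$, then so does $K-W$. In particular, $K$ is a spot of capacity $(2-3\gamma)d$.
\end{lemma}

\begin{proof}
If $\ell\le d/2$, build the path greedily, choosing the last inner vertex as a common neighbor. Otherwise choose an $a$--$b$ path $v_0\dots v_\ell$ in the complete bipartite graph that uses the fewest non-edges of $K$. Suppose that $v_iv_{i+1}$ is a non-edge. As $\ell/2-1>2\gamma d$, there is an index $j\not\equiv i\pmod2$ with $v_iv_j,v_{i+1}v_{j+1}\in E(K)$. Using these two edges in place of $v_iv_{i+1}$ and $v_jv_{j+1}$ contradicts the choice of the path.
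\end{proof}

The following structural lemma is the basis of both proofs.

\begin{lemma}\label{lem:tri}
Every graph $J$ with $\delta(J)\ge d-o(d)$ satisfies one of the following.
\begin{enumerate}[\rm(A)]
\item $J$ has a rich subgraph.
\item $J$ contains $O(1)$ disjoint spots of total capacity at least $(2+\eps)d$.
\item $|J|\le2.1d$, and $J$ contains $O(1)$ disjoint odd spots of total capacity at least $|J|-2\eps d$.
\item $J$ contains a core $K$ such that $J-V(K)$ has no subgraph with minimum degree at least $d/3$.
\end{enumerate}
In particular, if {\rm(A)} fails, then $J$ contains $O(1)$ disjoint spots of total capacity at least $\min\{|J|,1.9d\}-2\eps d$.
\end{lemma}

\begin{proof}
Suppose that (A) and (B) fail. If $J$ has a core $K$, then (D) holds. Indeed, otherwise Lemma~\ref{lem:sparse} gives a spot of capacity $d/1200-o(d)$ disjoint from $K$, and the two together satisfy (B). So assume that $J$ has no core. We prove (C).

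Take a maximal family of disjoint $\eta d$-connected subgraphs with at most $4d$ vertices each. It has fewer than $3/\eta$ members, as (B) fails. So its vertex set $W$ has size at most $\kappa d$, where $\kappa=12/\eta$. By Lemma~\ref{lem:sparse}, $J-W$ is empty or has average degree less than $\eps d$.

If $|J|\le5\kappa d$, put $U=V(J)$; we call this the \emph{first case}. In the \emph{second case}, $|J|>5\kappa d$, choose a set $U'$ of $2\kappa d$ vertices outside $W$, each with fewer than $2\eps d$ neighbors outside $W$, and put $U=W\cup U'$. In both cases $|U|\le5\kappa d$ and $\delta(J[U])\ge\eta d$.

As long as some component of $J[U]$ is not $\beta d$-connected, delete fewer than $\beta d$ vertices that disconnect it. While at most $\eta d/2$ vertices have been deleted, every component has more than $\eta d/2$ vertices, so there are at most $10\kappa/\eta$ components. Since $10\kappa\beta/\eta<\eta/4$, the process stops with at most $\eta d/2$ vertices deleted. What remains is a disjoint union of $O(1)$ spots. Remove from each spot the set $R$ of Lemma~\ref{lem:res}, and call the resulting graph $J'$. Then $|U|-|J'|\le\eps d$. Call a vertex \emph{full} if it has degree at least $(1-4\eps)d$ in $J'$. All vertices of $J'$ are full in the first case, and all vertices of $U'\cap V(J')$ are full in the second.

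Choose disjoint paths in $J'$, say $t$ paths covering a set $P$, so that $|P|-\eps dt$ is maximum. Each path has at least $\eps d$ vertices, so $t=O(1)$. By Lemma~\ref{lem:res}, our spots have total capacity at least $|P|-o(d)$. Hence $|P|\le(2+2\eps)d$.

Suppose that $J''=J'-P$ is non-empty. It has no path with more than $\eps d$ vertices, so its average degree is less than $\eps d$. In both cases at least half of its vertices are full. So the set $Q$ of vertices of $J''$ with at least $(1-8\eps)d$ neighbors in $P$ has size at least $|J''|/4$. In the second case this gives $|Q|\ge d$.

Fix $u\in Q$, orient the paths, and let $I$ be the set of successors $w^+$ of neighbors $w\in P$ of $u$. Put $S=P\setminus I$. Then $|I|\ge(1-9\eps)d$ and $|S|\le(1+11\eps)d$. The vertex $u$ has no neighbor in $I$, since it cannot be inserted into a path. Moreover, $I$ is independent and no vertex $v$ of $J''$ has two neighbors in $I$. Otherwise we could replace two edges $w_1w_1^+,w_2w_2^+$ by $w_1uw_2$ together with $w_1^+w_2^+$ or $w_1^+vw_2^+$, and cover more vertices with $t$ paths.

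In the second case, each vertex of $Q$ therefore has at least $(1-9\eps)d$ neighbors in $S$. In the first case there are only $O(d)$ edges between $I$ and $J''$, so all but $O(1)$ vertices of $I$ have this many neighbors in $S$. Either way, we find a set $T$ of $m_0$ such vertices, disjoint from $S$. Each of them misses at most $20\eps d$ vertices of $S$. So at most $20\eps d/\gamma=\gamma d/5$ vertices of $S$ miss more than $\gamma d$ vertices of $T$. Any $m_0$ of the other vertices of $S$ form a core with $T$, a contradiction.

Thus $P=V(J')$. We must be in the first case, so $|J|\le(2+3\eps)d$, and the total capacity is at least $|J|-2\eps d$. Each of our spots has minimum degree at least $(1-\eps)d$. Suppose that one of them is not odd. Deleting $O(h)$ vertices makes it triangle-free, and hence bipartite by Lemma~\ref{lem:known}(b). Its classes then have sizes between $(1-2\eps)d$ and $(1+5\eps)d$, so it contains a core. This contradiction proves (C).
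\end{proof}

It remains to put several spots on one cycle. Call a set $D\subseteq V(G)$ \emph{inseparable} in $G$ if $D\setminus Z$ lies in one component of $G-Z$ whenever $|Z|\le h$. The vertex set of a spot is inseparable, and so is a set that is inseparable in a subgraph. A \emph{piece} of $G$ is a non-empty inseparable set $D$ with $|N_G(D)|\le2h$.

\begin{lemma}\label{lem:piece}
Every non-empty set $A\subseteq V(G)$ with $|N_G(A)|\le2h$ contains a piece of $G$.
\end{lemma}

\begin{proof}
Let $D\subseteq A$ be a minimal non-empty set with $|N_G(D)|\le 2h$. Suppose that $|Z|\le h$ and that two components of $G-Z$ meet $D$. One of them, say $H$, contains at most $h$ vertices of $N_G(D)$. Then $D\cap V(H)$ has at most $2h$ neighbors, contrary to minimality.
\end{proof}

\begin{lemma}\label{lem:link}
Let $G$ be $r$-connected, where $r\in\{2,3\}$. Let $F\subseteq E(G)$ and let $D_1,\dots,D_j$ be inseparable sets, where $j\ge1$ and $|F|+j\le r$. Consider $O(1)$ disjoint spots in $G$, each with its vertex set inside some $D_i$. Then the lengths of the cycles through $F$ contain a progression whose width is at least the total capacity of the spots. It is an interval if one of the spots is odd.
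\end{lemma}

\begin{proof}
We treat the spots one at a time, starting with one spot from each $D_i$ that contains any. We maintain a cycle $\Gamma$ and a set $F^*$ of its edges, consisting of $F$ and one further edge from each treated spot. Initially $\Gamma$ is any cycle through $F$. If $F=\emptyset$, we take a cycle in the first spot and put one of its edges in $F^*$. The $|F^*|$ components of $\Gamma-F^*$ are called \emph{segments}.

To \emph{clean} a spot $B$, take each segment with at least two vertices in $B$, and remove its subpath between the first and the last of these vertices. Then rejoin the resulting pairs by disjoint short paths in $B$ that avoid the rest of the cycle. The new cycle contains $F^*$, has $O(1)$ vertices in $B$, and has no new vertex outside $B$.

Let $B$ be the next spot. We first arrange that there are $|F^*|+1$ disjoint $B$--$\Gamma$ paths. If $B$ is among the initial spots, then $|F^*|+1\le r$ and Menger's theorem applies. Otherwise some treated spot $B'$ lies in the same set $D_i$ as $B$. Clean $B'$. Then replace its edge in $F^*$ by a path in $B'$ with more than $|F^*|$ vertices, and put an edge of this path in $F^*$ instead. Now both $\Gamma$ and $B$ have more than $|F^*|$ vertices in $D_i$. As $|F^*|\le h$, Menger's theorem again gives the paths.

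If some segment has two vertices in $B$, then cleaning $B$ puts an edge of $B$ outside $F^*$ on the cycle. Otherwise $\Gamma$ has at most $|F^*|$ vertices in $B$. Two of our paths end on the same segment. Join their other ends by a short path in $B$ whose interior avoids $\Gamma$, and reroute the segment along the resulting path. In both cases we can add an edge of $B$ to $F^*$.

When all spots have been treated, clean each of them in turn. Then $\Gamma$ has $O(1)$ vertices in each spot. We may now replace the edges of $F^*\setminus F$, independently, by the paths from the definition of capacity.
\end{proof}

\section{Proof of Theorem~\ref{thm:3}}\label{sec:3}

Suppose that $G$ is a counterexample. By Lemma~\ref{lem:BV}, we may choose a shortest non-separating induced odd cycle $C=v_0v_1\dots v_{2s}v_0$. Put $G_1=G-V(C)$. Each vertex of $C$ has at least $d-2$ neighbors in $G_1$. The first two claims are variants of arguments in~\cite{LM,LWZ}.

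\begin{claim}\label{cl:diag}
Every $2$-connected block $B$ of $G_1$ has distinct vertices $x,y$ that are joined in $G$ by two paths whose lengths differ by one and whose interiors avoid $B$.
\end{claim}

\begin{proof}
For $u\in V(G_1)$, let $\pi(u)$ be the unique vertex of $B$ in the component of $G_1-E(B)$ that contains $u$. Suppose that $v_i$ and $v_{i+s}$ have neighbors $u$ and $u'$ in $G_1$ with $\pi(u)\ne\pi(u')$. Then the two arcs of $C$ between $v_i$ and $v_{i+s}$ extend to the required paths. If this never happens, then $\pi$ is constant on $N_G(V(C))$, because $s$ generates $\mathbb Z_{2s+1}$. Its value is then a cut-vertex of $G$, a contradiction.
\end{proof}

\begin{claim}\label{cl:near}
Let $P$ be a path in $G_1$ with at most four vertices, such that $G_1-V(P)$ is connected and contains a neighbor of each vertex of $P$. If $u,v\in V(C)$ are adjacent to the first and last vertex of $P$, respectively, then their distance on $C$ is at most $5$. In particular, a vertex of $G_1$ that is not a cut-vertex of $G_1$ has at most $11$ neighbors on $C$.
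\end{claim}

\begin{proof}
Otherwise $uPv$ and one of the arcs of $C$ form an odd cycle shorter than $C$. Some of its vertices span an induced odd cycle $C'$. Every vertex of $C\cup P$ has a neighbor in the connected graph $G_1-V(P)$. So $C'$ is non-separating, contrary to the choice of $C$.
\end{proof}

Let $\sigma_0,\sigma_1,\sigma_2$ be integers with $\sigma_1\ge3$ and $|\sigma_0-\sigma_1|=|\sigma_2-\sigma_1|=1$. A \emph{frame of type} $(\sigma_0,\sigma_1,\sigma_2)$ is a $2$-connected bipartite graph with the following property. Any two vertices, exactly $i$ of which lie in the second class, are joined by paths of all lengths $\sigma_i,\sigma_i+2,\dots,\sigma_i+2d-4$.

\begin{claim}\label{cl:frame}
No subgraph of $G$ is a frame.
\end{claim}

\begin{proof}
Let $M$ be a frame in $G$. It suffices to find two progressions of cycle lengths, each with difference two and $d-1$ terms, whose first terms differ by one.

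If $M$ avoids $C$, then it lies in a block $B$ of $G_1$. Take $x,y$ from Claim~\ref{cl:diag} and two disjoint paths in $B$ from $\{x,y\}$ to $M$. We obtain two paths with the same ends in $M$, with interiors outside $M$, and with lengths differing by one. Closing them in $M$ gives the two progressions.

Otherwise the vertices of $M$ divide $C$ into arcs; there is a single closed arc if $M$ has only one vertex on $C$. Since $C$ is odd, some arc $P$, with ends $a,b$, has the wrong parity. That is, its length is odd if $a,b$ lie in the same class, and even if they do not. If $P$ is an edge, then the cycles through $P$ and the cycles through an edge of $M$ give the two progressions.

So we may choose an inner vertex $v$ of $P$ whose distances to $a$ and $b$ along $P$ differ by at most one. As $C$ is an induced odd cycle, $M$ has a vertex in $G_1$. Hence some path leads from $v$ through $G_1$ to a vertex $c\in V(M)\cap V(G_1)$ and meets $M$ only in $c$. We obtain an $a$--$c$ path and a $b$--$c$ path with interiors outside $M$. Their lengths differ by one if $a,b$ lie in the same class, and are equal otherwise. In both cases, closing them in $M$ gives the two progressions.
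\end{proof}

Let $B$ be an end-block of $G_1$, or $G_1$ itself if it has no cut-vertex. By Claim~\ref{cl:near}, each vertex of $B$ that is not a cut-vertex of $G_1$ has at least $d-11$ neighbors in $B$. So $B$ is $2$-connected. By Lemma~\ref{lem:piece}, these vertices contain a piece $D$ of $G_1$. The set $D$ is also inseparable in $B$, because a path of $G_1$ between two vertices of $B$ stays in $B$. Each vertex of $D$ has at most $2h+11$ neighbors outside $D$. We apply Lemma~\ref{lem:tri} to $G[D]$.
\smallskip

{\bf Case 1.} (A) or (B) holds.
\smallskip

Take $x,y$ from Claim~\ref{cl:diag}. Then $L_B(x,y)$ contains a progression of width at least $2d$. In case (A) this holds because $B$ is rich. In case (B) it follows from Lemma~\ref{lem:link}, applied to $B+xy$ with $F=\{xy\}$. Adding the two paths of Claim~\ref{cl:diag} gives more than $2d$ consecutive cycle lengths, a contradiction.
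\smallskip

{\bf Case 2.} (C) holds.
\smallskip

There are $O(d)$ edges between $C$ and $D$, so only $O(h)$ vertices of $C$ have more than $d/h$ neighbors in $D$. Delete these vertices and $D\cup N_{G_1}(D)$ from $G$. The remaining graph $G'$ is non-empty, since $|G|>2.4d$, and $\delta(G')\ge d-o(d)$. It has no rich subgraph. Otherwise, two disjoint paths from that subgraph to an odd spot in $D$ would give $3d$ consecutive cycle lengths.

Let $D'$ be a piece of $G'$, and put $G''=G'-(D'\cup N_{G'}(D'))$. By Lemma~\ref{lem:tri}, $D\cup D'$ contains $O(1)$ disjoint spots of total capacity at least
\[
|D|+\min\{|D'|,1.9d\}-4\eps d .
\]
Note that $|D|,|D'|\ge d-o(d)$. If $G''$ is empty, then $|D|+|D'|\ge2.4d-o(d)$, and the total exceeds $2d$. Otherwise $\delta(G'')\ge d-o(d)$, and Lemma~\ref{lem:sparse} gives a spot of capacity $d/500-o(d)$ in $G''$. With this spot the total again exceeds $2d$. The spots lie in at most three inseparable sets, and those in $D$ are odd. So Lemma~\ref{lem:link}, with $F=\emptyset$, gives a contradiction.
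\smallskip

{\bf Case 3.} (D) holds.
\smallskip

Let $K$ be the core, with classes $X_0,Y_0$, and put $N=N_G(V(K))\setminus D$. We first show that $|N|=O(h)$. Choose a neighbor in $D$ for each vertex of $N_{G_1}(D)$, and let $W$ be the set of chosen vertices. Any two vertices of $K-W$ are joined by a path $P$ in $K-W$ with at most four vertices. The graph $G_1-V(P)$ is connected, because $D$ is inseparable and $P$ avoids $W$. By Claim~\ref{cl:near}, $K-W$ has at most $11$ neighbors on $C$ in total, and $W$ has at most $22h$. Hence $|N|\le24h+11$.

A vertex of $G-V(K)$ is \emph{$X$-eligible} if it has at least $d/10$ neighbors in $Y_0$, or if it lies in $N$ and has at least $\sqrt d$ neighbors in $Y_0$. Define \emph{$Y$-eligible} in the same way, using $X_0$. Extend $X_0,Y_0$ to disjoint sets $X,Y$ by adding every eligible vertex to one set for which it is eligible. Do this so that $\min\{|X|,|Y|\}$ is maximum. By symmetry, assume that $|X|\le|Y|$.

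Let $Z$ be the set of vertices outside $X\cup Y$ with at least $d/10$ neighbors in $Y\setminus Y_0$. Let $M_0$ be the bipartite graph of all edges between $X$ and $Y$, and let $M_1$ be that of all edges between $X\cup Z$ and $Y$. Both graphs are $2$-connected. Define the \emph{level} $\lambda(v)$ to be $0$ on $V(K)$, $1$ on the rest of $X\cup Y$, and $2$ on $Z$.

\begin{claim}\label{cl:path}
Let $M\in\{M_0,M_1\}$, and let $M^*$ be the complete bipartite graph on the classes of $M$. Let $F\subseteq G[X]\cup G[Y]$ be a possibly empty union of disjoint paths, with at most $3\gamma d$ vertices. Suppose that $M^*\cup F$ has an $a$--$b$ path of length $\ell\le2d+3$ that contains $F$. Suppose also that either $\ell>d/50$, or $F$ is empty and $\ell\ge\lambda(a)+\lambda(b)+2$. Then $M\cup F$ has an $a$--$b$ path of length $\ell$.
\end{claim}

\begin{proof}
A \emph{leg} at $v$ is a path of length $\lambda(v)$ in $M$ from $v$ to $K$. If $\ell\le d/50$, take disjoint legs at $a$ and $b$ and apply Lemma~\ref{lem:core}.

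Let $\ell>d/50$. Suppose that the given path has $i$ vertices in the class containing $X$ and $j$ vertices in $Y$. Then $i,j\le(1+2\gamma)d$. Choose a set $A\supseteq V(F)\cup\{a,b\}$ of at most $10\gamma d$ vertices of $M$ that has at least $i-m_0$ vertices outside $K$ in the first class, and at least $j-m_0$ outside $K$ in the second. Regard $A$ as a union of disjoint paths, namely the components of $F$ and single vertices. Here $a$ and $b$ are ends of different paths.

Order these paths so that the first starts at $a$ and the last finishes at $b$. Extend every other end to $K$ by a leg, regarding a single vertex as having two ends. Then link consecutive paths by paths of length $2$ or $3$ in $K$, omitting the last link. All this uses fewer than $d/100$ vertices. So it can be done greedily and disjointly, provided that we first choose the legs at the $O(h)$ vertices of $N$ of level one, and avoid $N$ in the interiors of legs.

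The difference $i-j$ and the parity of $\ell$ are determined by $a$, $b$ and $F$. Hence a last link that makes the total length $\ell$ must bring the numbers of vertices in the two classes to exactly $i$ and $j$. By the choice of $A$, both classes of $K$ have enough unused vertices for this. Lemma~\ref{lem:core} supplies the link.
\end{proof}

If $|X|\ge d+1$, then Claim~\ref{cl:path} shows that $M_0$ is a frame of type $(4,5,4)$. So $|X|\le d$. If $|X\cup Z|\ge d+2$, then $Z\neq\emptyset$, so $|Y|\ge m_0+d/10$, and $M_1$ is a frame of type $(6,7,6)$. Therefore
\[
|X|\le d\qquad\text{and}\qquad|X\cup Z|\le d+1 .
\]

Let $R=V(G)\setminus(X\cup Y\cup Z)$. A vertex of $R$ has fewer than $d/10$ neighbors in each of $X_0$, $Y_0$ and $Y\setminus Y_0$, and at most $\gamma d+1$ in $(X\cup Z)\setminus X_0$. So it has at least $d/2$ neighbors in $R$. A vertex of $R\cap D$ would thus have at least $d/3$ neighbors in $R\cap D$. By (D), we get $R\cap D=\emptyset$.

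Call $y\in Y_0$ \emph{typical} if each of its neighbors in $N$ has at least $\sqrt d$ neighbors in $Y_0$. All but $O(h\sqrt d)$ vertices of $Y_0$ are typical. A typical vertex has no neighbor in $R$, since such a neighbor would lie in $N$ and be eligible.

\begin{claim}\label{cl:ind}
If $R\ne\emptyset$, then $X$ and $Y$ are independent sets.
\end{claim}

\begin{proof}
Let $e$ be an edge inside $X$ or $Y$. By Lemma~\ref{lem:known}(e), $G[R]$ has a $\lfloor d/8\rfloor$-connected subgraph $H$. Of three disjoint paths from $X\cup Y$ to $H$, choose two whose first vertices $a,b$ are not the two ends of $e$. Apply Claim~\ref{cl:path} to $M_0$, once with $F$ empty and once with $F=e$. This gives $a$--$b$ paths in $G[X\cup Y]$ of all lengths between $0.03d$ and $1.95d$. Theorem~\ref{thm:GHLM} gives a progression of width at least $d/9$ between the ends of the two paths in $H$. Together they yield more than $2d$ consecutive cycle lengths, a contradiction.
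\end{proof}

{\bf Case 3.1.} $Y$ is independent.
\smallskip

Each typical vertex has at least $d$ neighbors in $X\cup Z$. If $Z=\emptyset$, then $|X|=d$ and the typical vertices are adjacent to all of $X$. If $z\in Z$, then at least $0.8d$ typical vertices are non-adjacent to $z$, and each of them is adjacent to all of $(X\cup Z)\setminus\{z\}$. This forces $Z=\{z\}$ and $|X|=d$. In both cases $|X|=d$, and every vertex of $X$ has at least $0.8d$ neighbors in $Y_0$.

It follows that in $M_0$ any two vertices of $X$ are joined by a path of length $2$, and any vertex of $X$ is joined to any vertex of $Y$ by a path of length $3$. If $|Y|>d$, then $M_0$ is a frame of type $(2,3,4)$ by Claim~\ref{cl:path}. If $|Y|=d$, then $Z=\emptyset$ and $R\ne\emptyset$, so $X$ is independent as well. The same argument with $X$ and $Y$ exchanged shows that any two vertices of $Y$ have a common neighbor in $X$. Then $M_0$ is a frame of type $(2,3,2)$. Both outcomes contradict Claim~\ref{cl:frame}.
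\smallskip

{\bf Case 3.2.} $Y$ contains an edge.
\smallskip

By Claim~\ref{cl:ind} we have $R=\emptyset$, so $|Y|\ge1.3d$. Put $r=\max\{0,d-|X\cup Z|\}$; then $r\le\gamma d$. Apply Claim~\ref{cl:path} to $M_1$ and the ends of an edge of $K$, and then to $M_1$ and the ends of an edge in $Y$. We obtain cycles of all lengths $4,\dots,2(d-r)+1$. Hence $r\ge1$, and $\delta(G[Y])\ge r$.

By Lemma~\ref{lem:known}(a), $G[Y]$ contains a path of length $2r$, unless all its components have at most $2r$ vertices. In that case it contains two disjoint paths of length $r$. So for each $1\le t\le2r$ it contains a union $F$ of at most two disjoint paths with $t$ edges in total. Let $ab$ be an edge of $K$ disjoint from $F$. The graph $M_1^*\cup F$ has a cycle of length $2(d-r)+t$ through $ab$, $F$ and all of $X\cup Z$. By Claim~\ref{cl:path}, $G$ also has a cycle of this length.

Finally, no vertex of $Y\setminus Y_0$ is $X$-eligible, since $\min\{|X|,|Y|\}$ is maximum. Let $y$ be typical, and let $y'\in Y$ be a neighbor of $y$. Then $y'\notin N$, so $y'$ has at least $d/10$ neighbors in $X_0$. One of them is adjacent to $y$, which gives a triangle. Thus $G$ has cycles of all lengths $3,\dots,2d$. This contradiction proves Theorem~\ref{thm:3}.\qed

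\section{Proof of Theorem~\ref{thm:2}}\label{sec:2}

A \emph{fragment} is a non-empty set $F\subseteq V(G)$ such that $|N_G(F)|=2$ and the set $\overline F=V(G)\setminus(F\cup N_G(F))$ is non-empty. Fragments exist because $G$ is not $3$-connected. If $F$ is a fragment, then so is $\overline F$, and they have the same neighborhood $\{x,y\}$. Put $G_F=G[F\cup\{x,y\}]-xy$ and $L(F)=L_{G_F}(x,y)$. The graph $G_F+xy$ is $2$-connected. So $L(F)$ contains a progression with $d-1$ terms, by Theorem~\ref{thm:GHLM}. Also $|F|\ge d-1$.
\smallskip

{\bf Case 1.} Some $L(F)$ contains a progression with $d-1$ terms and difference two.
\smallskip

Here we argue as in~\cite{LWZ}. If $G_{\overline F}$ is non-bipartite, then two disjoint paths from $\{x,y\}$ to one of its odd cycles show that $L(\overline F)$ contains both parities, and we are done. So assume that $G_{\overline F}$ is bipartite. Then the progression in $L(\overline F)$ has difference two, and by symmetry we may assume that $G_F$ is bipartite too. Theorem~\ref{thm:COY} gives $d-1$ consecutive even cycle lengths in $G_F$.

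An odd cycle of $G$ now consists of two $x$--$y$ paths. Without loss of generality, one lies in $G_F$ and the other avoids $F$. Replacing the first by the other $x$--$y$ paths of $G_F$ gives $d-1$ consecutive odd lengths.
\smallskip

{\bf Case 2.} Every $L(F)$ contains an interval with $d-1$ terms.
\smallskip

We show that $G$ has $2d-2$ cycles of consecutive lengths, which suffices. Suppose not. Considering $L(F)+L(\overline F)$, we see that
\begin{equation}\label{eq:wide}
\text{no $L(F)$ contains a progression of width at least $d-1$.}
\end{equation}

Let $F$ be a fragment with $|F|\le1.5d$. Then Lemma~\ref{lem:known}(d) applies to $G[F]$. The two vertices of $N_G(F)$ have distinct neighbors in $F$, so $L(F)\supseteq\{4,\dots,|F|+1\}$. By~\eqref{eq:wide}, $|F|\le d+1$. Call a fragment \emph{small} if it has at most $d+1$ vertices; all other fragments thus have more than $1.5d$ vertices. If $F$ is small, then $L(F)\supseteq\{4,\dots,d\}$, and $G[F]$ has cycles of all lengths $3,\dots,d-1$.

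As $|G|>2.4d$, some fragment is not small. Let $D$ be an inclusion-minimal such fragment, with $N_G(D)=\{x,y\}$. Let $F_1,\dots,F_t$ be the maximal small fragments contained in $D$, where possibly $t=0$.

\begin{claim}\label{cl:disj}
The sets $F_1,\dots,F_t$ are pairwise disjoint, and no edge joins two of them.
\end{claim}

\begin{proof}
Every non-empty subset of $D$ has at least two neighbors. Suppose that $F_i\cap F_j\ne\emptyset$ with $i\ne j$. The submodular inequality
\[
|N_G(F_i\cup F_j)|+|N_G(F_i\cap F_j)|\le|N_G(F_i)|+|N_G(F_j)|=4
\]
shows that $F_i\cup F_j$ is a fragment. A vertex of $F_i\cap F_j$ has at least $d-4$ neighbors in that set, so $|F_i\cup F_j|\le d+5$. Hence $F_i\cup F_j$ is small, contrary to maximality.

Suppose that $uu'$ is an edge with $u\in F_i$ and $u'\in F_j$. Then $F_i\cup F_j$ is a fragment that is not small, so it equals $D$. We may assume that $N_G(F_i)=\{x,u'\}$ and $N_G(F_j)=\{u,y\}$. Since $u$ and $u'$ are not cut-vertices, $x$ has a neighbor in $F_i\setminus\{u\}$ and $y$ has a neighbor in $F_j\setminus\{u'\}$. By Lemma~\ref{lem:known}(d), $L(D)$ contains an interval of width $2(d-4)$, contrary to~\eqref{eq:wide}.
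\end{proof}

Form $H$ from $G[D\cup\{x,y\}]$ by deleting $F_1,\dots,F_t$ and adding, where absent, the edge $e_0=xy$ and the edges $e_i$ that join the two vertices of $N_G(F_i)$. Call $e_0,\dots,e_t$ \emph{marked}, and call their ends \emph{ports}. Unmarked edges of $H$ are edges of $G$. The marked edges can be replaced, independently, by paths through $\overline D,F_1,\dots,F_t$, and each offers an interval of width at least $d-4$. Hence
\begin{equation}\label{eq:three}
\text{no cycle of $H$ contains three marked edges.}
\end{equation}
Moreover, for $1\le i<j\le t$,
\begin{equation}\label{eq:short}
\text{$e_i\ne e_j$, and no cycle of $H$ of length at most $6$ contains both $e_i$ and $e_j$.}
\end{equation}
Indeed, otherwise the cycles through $F_i$ and $F_j$ would have all lengths $12,\dots,2d$, and $G[F_i]$ would supply the lengths $3,\dots,11$.

We also have $e_i\neq e_0$ for $i\ge1$. Otherwise $D\setminus F_i$ would be a small fragment with the same neighborhood as $F_i$. It would then be one of the $F_j$, contrary to~\eqref{eq:short}. In particular, $|H|\ge3$.

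\begin{claim}\label{cl:H}
$H$ is $3$-connected.
\end{claim}

\begin{proof}
Suppose that a set $S$ of at most two vertices disconnects $H$. Since $xy\in E(H)$, some component $A$ of $H-S$ avoids $x$ and $y$. Let $A^*$ be the union of $V(A)$ and all $F_i$ for which $e_i$ has an end in $A$. Then $A^*\subseteq D$ and $N_G(A^*)\subseteq S$, so $A^*$ is a fragment with neighborhood $S$. It is a proper subset of $D$: either $S$ meets $D$, or $S=\{x,y\}$ and another component of $H-S$ lies in $D$. So $A^*$ is small and lies in some $F_i$, which is impossible.

Thus $H$ is $3$-connected or a triangle. If it is a triangle, then $t\le1$ by~\eqref{eq:three}, and so $|D|\le d+2$, a contradiction.
\end{proof}

\begin{claim}\label{cl:ports}
Some vertex of $H$ is not a port, and every such vertex is adjacent to at most six ports.
\end{claim}

\begin{proof}
Suppose first that two marked edges $va,vb$ share a vertex $v$. Then every marked edge contains $v$. Indeed, let $e$ be a marked edge that avoids $v$. Either $e=ab$, or the $2$-connected graph $(H-v)+ab$ has a cycle through $ab$ and $e$. Both possibilities contradict~\eqref{eq:three}. So we may assume that $v=x$ and $e_i=xz_i$ for $1\le i\le t$. By~\eqref{eq:short}, no two of the $z_i$ are adjacent or have a common neighbor other than $x$. Hence a neighbor of $z_1$ outside $\{x,y\}$ is not a port, and a vertex that is not a port is adjacent to at most three ports.

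Now suppose that the marked edges are independent. If $t\ge3$, then $\{e_0,e_1,e_2\}$ and $\{e_0,e_1,e_3\}$ are edge cuts, by~\eqref{eq:three}, Lemma~\ref{lem:known}(g) and Claim~\ref{cl:H}. Their symmetric difference $\{e_2,e_3\}$ is then an edge cut as well, contrary to Claim~\ref{cl:H}. So $t\le2$, and there are at most six ports. Suppose that every vertex is a port. If $t\le1$, then $|D|\le d+3$, which is false. If $t=2$, then $|H|=6$, and a cycle through $e_1$ and $e_2$ violates~\eqref{eq:short}.
\end{proof}

Let $J$ be obtained from $H$ by deleting the ports. By Claim~\ref{cl:ports}, $J$ is a non-empty subgraph of $G[D]$ with $\delta(J)\ge d-6$. It has no rich subgraph, by~\eqref{eq:wide}.

Suppose that $t\ge1$. By Lemma~\ref{lem:sparse}, $J$ contains a spot of capacity $d/500-o(d)$. Apply Lemma~\ref{lem:link} to $H$, this spot and the edges $e_0,e_1$. By~\eqref{eq:three}, the resulting cycles contain no other marked edge. Delete $e_0$, and replace $e_1$ by paths through $F_1$. We find a progression of width at least $d-4+d/500-o(d)$ in $L(D)$, contrary to~\eqref{eq:wide}.

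So $t=0$, which means that $H=G_D+xy$ and $J=G[D]$. Let $D_1$ be a piece of $J$. By Lemma~\ref{lem:tri}, it contains $O(1)$ disjoint spots of total capacity at least $\min\{|D_1|,1.9d\}-2\eps d$. This exceeds $d$ if $|D_1|\ge1.1d$. Otherwise $J-(D_1\cup N_J(D_1))$ is non-empty, since $|D|>1.5d$, and has minimum degree at least $d-o(d)$. Lemma~\ref{lem:sparse} gives a further spot of capacity $d/500-o(d)$ in this graph. As $|D_1|\ge d-o(d)$, the total again exceeds $d$. Now Lemma~\ref{lem:link}, applied to $H$ and the edge $e_0$, contradicts~\eqref{eq:wide}. This proves Theorem~\ref{thm:2}.\qed

\section{Concluding Remarks}

For even $k$, any $k/2$ consecutive even integers cover all even residues modulo $k$. So Corollary~\ref{cor:V} shows that, for large even $k$, an $n$-vertex graph with no cycle of length $2$ modulo $k$ has at most $(k+1)(n-1)/2$ edges. This bound was conjectured in~\cite{BGLP}. A stability argument built on almost complete bipartite subgraphs, like Case~3 of Section~\ref{sec:3}, is also used in~\cite{MMPS}, for the harmonic sum of cycle lengths.

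Our bounds are exact for every order, but only for $d\ge d_0$. The constant $d_0$ given by the proof is very large, and we prove nothing new below it. Some lower bound on $d$ is necessary. The Petersen graph has cycle lengths $5,6,8,9$, so Theorems~\ref{thm:main} and~\ref{thm:cons} both fail for $d=3$. We know of no other obstruction.

\begin{conjecture}
Theorems~\ref{thm:main} and~\ref{thm:cons} hold with $d_0=4$.
\end{conjecture}

This would settle the remaining cases of Conjecture~\ref{conj:F} and of Verstra\"ete's conjecture.

\end{document}
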